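\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Car}{{\mathcal C}}
\newcommand{\ophi}{{\overline\phi}}
\newcommand{\oq}{{\overline q}}
\newcommand{\tA}{{\widetilde A}}
\newcommand{\tR}{{\widetilde R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
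\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\title{A Hochschild-Kostant-Rosenberg theorem for cyclic homology over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a smooth algebra over any commutative ring $k$. We show that the algebra $HC^-_*(A)$ is isomorphic to the homology of $(\Omega^*_{A|k}[u],ud)$, and likewise for cyclic and periodic cyclic homology. The algebra isomorphism can be chosen natural in $A$ if and only if $2$ is a unit in $k$. A natural additive isomorphism exists if and only if $k$ is the product of a ring where $2$ is a unit and a ring where $2$ is nilpotent. We also present the zeroth derived functor $\ell$ of $HC^-_*$ by generators and relations for every $k$. If $k$ has positive characteristic, then $\ell(A)\cong HC^-_*(A)$ for all smooth $A$. This extends a theorem of B\"okstedt and Ottosen for $k=\FF_2$.

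\begin{flushleft}MSC: 19D55; 13D03; 14F40\end{flushleft}
\end{abstract}

\section{Introduction}

In this paper we compute the cyclic homology theories of a smooth algebra $A$ over a commutative ring $k$, with their products. The Hochschild-Kostant-Rosenberg theorem \cite{HKR} identifies $HH_*(A)$ with the algebra of differential forms, whatever $k$ is. When $k$ contains $\QQ$, Loday and Quillen \cite{LQ} deduced that cyclic homology is a direct sum of pieces of the de Rham complex. For negative cyclic homology the formula reads
\begin{equation}
\label{eq:main}
HC^-_n(A)\cong Z^n(A)\oplus H^{n+2}_{DR}(A)\oplus H^{n+4}_{DR}(A)\oplus\cdots
\end{equation}
where $Z^n(A)$ denotes the closed $n$-forms (\cite{Loday} 5.1.12). Their proof uses the map $(a_0,\dots,a_n)\mapsto \frac1{n!}a_0da_1\cdots da_n$, which is not available over other rings.

For $k=\FF_2$, B\"okstedt and Ottosen \cite{BO} described the ring $HC^-_*(A)$ by generators and relations. They construct a natural algebra homomorphism $\ell(A)\to HC^-_*(A)$ and prove that it is an isomorphism when $A$ is smooth, supplemented and of finite type. The product turns out to be a deformation of the product of forms. They leave open the case of odd characteristic, and they close by asking for such presentations over a general ring $k$.

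Over a general ring, the additive decomposition is classical for polynomial algebras (\cite{Loday} Section 3.2), and Corti\~nas \cite{Cortinas} proved a degeneration result for complete intersections of embedding dimension at most $2$. Over a perfect field of characteristic $p$ one can also approach the problem through topological Hochschild homology or the non-commutative Cartier isomorphism \cite{Hesselholt}, \cite{Kaledin}, \cite{Mao}. The general results obtained since \cite{BO} give filtrations. Bhatt, Morrow and Scholze \cite{BMS} in the $p$-complete case, and Antieau \cite{Antieau} for all $k$, construct natural multiplicative filtrations of $HC^-$ and $HC^{per}$ whose quotients are de Rham complexes; see also \cite{MRT} and \cite{Raksit}. Matsumoto \cite{Matsumoto} splits the filtration of periodic cyclic homology for smooth proper schemes over rings of $p$-adic integers, when the dimension is small compared with $p$. Antieau, Bhatt and Mathew \cite{ABM} show that the associated spectral sequence need not degenerate for smooth projective varieties in characteristic $p$.

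Our main result is that the formula (\ref{eq:main}) holds for every commutative ring $k$ and every smooth $k$-algebra $A$, as an isomorphism of algebras (Theorem \ref{thm:decomposition}). It comes from a quasi-isomorphism of chain complexes, so it has counterparts for cyclic and periodic cyclic homology. There is no condition on the dimension of $A$.

We also determine when the isomorphism can be made natural in $A$ (Theorem \ref{thm:natural}). Here we require that its first component is the usual map to Hochschild homology. Although the classical map involves all factorials, only the prime $2$ matters. A natural algebra isomorphism exists if and only if $2$ is a unit in $k$. A natural additive isomorphism exists if and only if $k=k_1\times k_2$, with $2$ a unit in $k_1$ and nilpotent in $k_2$. So the deformation found in \cite{BO} has no analogue in odd characteristic. Over $\ZZ$ the decomposition always exists, but it cannot be made natural even additively.

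Along the way we define the functor $\ell$ by generators and relations over any $k$. It agrees with $HC^-_*$ on polynomial algebras, and it agrees with $HC_*^-$ on all smooth algebras exactly when $k$ has positive characteristic (Theorem \ref{thm:approx}). No augmentation is needed. This answers the question from \cite{BO} for negative and periodic cyclic homology (Corollary \ref{cor:L0}).

The decomposition is constructed in coordinates, by an acyclic models argument in the spirit of Hood and Jones \cite{HJ}. The same argument proves naturality for a homomorphism under which each coordinate depends on at most $m$ coordinates, provided that $m!$ is a unit. Since every polynomial is built from sums and products of two terms, $m=2$ is enough. The obstruction to naturality over $\ZZ$ comes from the transfer of a Steinberg symbol along a ramified double cover.

\section{Cyclic homology and the de Rham complex}

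Throughout, $k$ is a commutative ring. Algebras are commutative, unital and ungraded, smooth algebras are finitely presented, and polynomial algebras have finitely many variables. Tensor products, forms and homology are taken relative to $k$. We write $\Omega^*_A$ for $\Omega^*_{A|k}$. Our general reference is \cite{Loday}.

Let $C_n(A)=A\otimes (A/k)^{\otimes n}$ be the normalized Hochschild complex, with Hochschild boundary $b$ and Connes' boundary $B$. Let $u$ have degree $-2$. The groups $HC^-_*(A)$, $HC^{per}_*(A)$ and $HC_*(A)$ are the homology groups of
\[ C^-(A)=(C(A)[[u]],\,b+uB),\qquad C^-(A)[u^{-1}],\qquad C^-(A)[u^{-1}]/uC^-(A). \]
The products are induced by a chain map
\[ \mu=sh+u\,sh':(C(A)\otimes C(A))[[u]]\to C^-(A) \]
made from shuffles and cyclic shuffles (\cite{BO} Section 2). We only need its general shape. On $(a_0,\dots,a_p)\otimes(a'_0,\dots,a'_q)$, the map $sh$ is a signed sum of tensors which consist of $a_0a_0'$ followed by a permutation of the other entries. The map $sh'$ is a signed sum of tensors which consist of $1$ followed by a permutation of all the entries.

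Let $A$ be smooth. The antisymmetrization map $\epsilon:\Omega^*_A\to HH_*(A)$ is then an algebra isomorphism which carries $d$ to $B$ (\cite{Loday} 3.4.4 and 2.3.3). We use it as an identification. There is a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\to HC^-_{n+2}(A)\xrightarrow{\ u\ }HC^-_n(A)\xrightarrow{\ h\ }\Omega^n_A\xrightarrow{\ \partial\ }HC^-_{n+1}(A)\to\cdots
\end{equation}
where $h$ is an algebra homomorphism with values in $Z^*(A)$ and $h\partial=d$. The homology of the differential graded algebra $(\Omega^*_A[u],ud)$, with $\Omega_A^n$ in degree $n$, is the $k[u]$-algebra
\[ \DD_*(A)=Z^*(A)\oplus\bigoplus_{i\geq1}u^iH^*_{DR}(A). \]
Its part of degree $n$ is the right hand side of (\ref{eq:main}).

\begin{definition}
A {\em decomposition} is an isomorphism of graded groups $HC^-_*(A)\to\DD_*(A)$ whose component in $Z^*(A)$ is $h$. A {\em comparison map} is a chain map
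\[ \Psi=\sum_i u^i\Psi_i: C^-(A)\to(\Omega^*_A[u],ud),\qquad \Psi_i\in\Hom_k(C_*(A),\Omega_A^{*+2i}), \]
such that $\Psi_0$ induces $\epsilon^{-1}$ and $\Psi\mu\simeq\Psi\wedge\Psi$. Here $\simeq$ denotes $k[u]$-linear chain homotopy.
\end{definition}

A comparison map is a quasi-isomorphism modulo $u$. By the 5-lemma it is one modulo each $u^i$, and by passing to the limit it is itself a quasi-isomorphism. So it induces a decomposition $\Psi_*$ which is an isomorphism of $k[u]$-algebras. It also induces quasi-isomorphisms on the periodic and the cyclic complexes.

\section{Coordinates and polydifferential operators}

A {\em framed algebra} $(A,x)$ is a smooth algebra $A$ with finitely many elements $x_i$ such that the $dx_i$ form a basis of $\Omega_A^1$. Equivalently, $k[x]\to A$ is \'etale. Let $\partial_i$ be the commuting derivations dual to the $dx_i$.

Call a multi-index $\alpha$ {\em admissible} if every $\alpha_i!$ is a unit in $k$, and put $|\alpha|=\sum\alpha_i$. A tuple of multi-indices $\beta=(\beta_0,\dots,\beta_n)$ with admissible sum gives an operator
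\[ \partial^\beta(a_0,\dots,a_n)=(\partial^{\beta_0}a_0)\cdots(\partial^{\beta_n}a_n). \]
For any algebra homomorphism $f:A\to R$, the operators $f\partial^\beta$ are linearly independent over $R$. Indeed, given a relation, choose a $\beta$ of least total order with non-zero coefficient and evaluate at $(x^{\beta_0},\dots,x^{\beta_n})$. The result is a unit times that coefficient.

For admissible $\alpha$, let $T^n_\alpha$ be the free $k$-module on the $\partial^\beta$ with $\beta_0+\dots+\beta_n=\alpha$ and $\beta_1,\dots,\beta_n\neq0$. These operators are defined on $C_n(A)$. For $\tau\in T_\alpha^n$, the Leibniz rule writes $\tau b$ and $\tau B$ as universal combinations of operators $\partial^\beta$ with sum $\alpha$. They vanish on degenerate tensors, so by linear independence they lie in $T_\alpha^{n+1}$ and $T_\alpha^{n-1}$. We obtain maps $b^*$ and $B^*$ on $T_\alpha$ which do not depend on $A$. We regard $T_\alpha[u]$ as a cochain complex with differential $b^*+uB^*$, where $u$ has upper degree $2$.

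\begin{lemma}
\label{lem:vanish}
Let $M$ be a $k$-module. If $\alpha\neq0$ is admissible, then $H^m(M\otimes T_\alpha[u])=0$ for $m\geq|\alpha|$. If $\alpha'$ and $\alpha''$ are admissible and not both zero, then $H^m(M\otimes (T_{\alpha'}\otimes T_{\alpha''})[u])=0$ for $m\geq|\alpha'|+|\alpha''|$.
\end{lemma}

\begin{proof}
Take $A=k[x]$ and evaluate the operators at the origin. Since $\alpha$ is admissible, this identifies $T_\alpha$ with the dual of the part of $C(k[x])$ of multidegree $\alpha$. That part is a bounded complex of finitely generated free modules. Its $b$-homology is the free module $\Omega_\alpha$ of forms of multidegree $\alpha$. So the $b^*$-cohomology of $M\otimes T_\alpha$ is $\Hom(\Omega_\alpha,M)$, and $B^*$ induces the transpose $d^*$ of $d$.

The complex $(\Omega_\alpha,d)$ lies in degrees at most $|\alpha|$. It is contractible: some $\alpha_i$ is a unit, and contraction with $x_i\partial_i$ is a null-homotopy of multiplication by $\alpha_i$. Now filter by powers of $u$. The filtration is finite in each degree, and the $E_2$-page is $\Ker d^*=\image d^*$, placed in filtration zero. This lies in degrees less than $|\alpha|$.

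The second statement follows in the same way, using the contractible complex $\Omega_{\alpha'}\otimes\Omega_{\alpha''}$.
\end{proof}

\begin{definition}
Let $f:(A,x)\to(R,y)$ be any algebra homomorphism between framed algebras, and put $E_i=\{j\mid\partial f(x_i)/\partial y_j\neq0\}$. We call $f$ {\em thin} if $|E_i|!$ is a unit in $k$ for every $i$. For thin $f$ and a set $J$ of indices of $y$, put
\[ \MM_f(J)=\{\alpha\neq0\mid\ |\alpha|\leq|J|\text{ and }\alpha_i\leq|J\cap E_i|\text{ for all }i\}. \]
Let $\UU(f)\subseteq\Hom(C(A),\Omega^*_R)[u]$ be spanned by the maps
\[ c\mapsto u^l\rho\, f(\tau c)\,dy_J,\qquad l\geq 0,\quad \rho\in R,\quad\tau\in T_\alpha,\quad\alpha\in\MM_f(J). \]
Let $\UU^{(2)}\subseteq\Hom(C(A)\otimes C(A),\Omega^*_A)[u]$ be spanned by the maps
\[ c'\otimes c''\mapsto u^l\rho\,(\tau'c')(\tau''c'')\,dx_J \]
with $l\geq0$, $\rho\in A$, $\tau'\in T_{\alpha'}$, $\tau''\in T_{\alpha''}$ and $\alpha'+\alpha''\in\MM_{id}(J)$.
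\end{definition}

Note that the identity of $(A,x)$ is thin for every $k$, and that $\MM_{id}(J)$ consists of the characteristic functions of the non-empty subsets of $J$. Note also that $\MM_f(\emptyset)$ is empty.

\begin{proposition}
\label{prop:acyclic}
The modules $\UU(f)$ and $\UU^{(2)}$ are chain complexes under
\[ \delta\Phi=ud\circ\Phi-(-1)^{|\Phi|}\Phi\circ(b+uB). \]
Their homology vanishes in degrees $\leq0$.
\end{proposition}

\begin{proof}
By the chain rule,
\[ \frac{\partial}{\partial y_j}\big(\rho\,f(\tau c)\big)=\frac{\partial\rho}{\partial y_j}f(\tau c)
+\sum_{i:\,j\in E_i}\rho\,\frac{\partial f(x_i)}{\partial y_j}f(\partial_i\tau c). \]
Let $\alpha\in\MM_f(J)$ and $j\notin J$. Then $\MM_f(J\cup\{j\})$ contains $\alpha$, and for $j\in E_i$ it contains the multi-index obtained by raising $\alpha_i$ by one. Hence $\UU(f)$ is stable under $\delta$.

Filter $\UU(f)$ by $|J|$. The filtration is finite. By linear independence, its quotients are direct sums of the complexes $R\otimes T_\alpha[u]\,dy_J$, up to the sign of the differential. An element of upper degree $m$ in $R\otimes T_\alpha[u]$ gives a map of degree $|J|-m$. If this degree is $\leq0$, then $m\geq|J|\geq|\alpha|$, and Lemma \ref{lem:vanish} applies. The proof for $\UU^{(2)}$ is the same, with the second part of the lemma.
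\end{proof}

\section{The decomposition theorem}

Let $p_0:C(A)\to C_0(A)=A$ be the projection. We call a chain map $C^-(A)\to\Omega^*_A[u]$ of degree zero {\em standard} for $(A,x)$ if it lies in $p_0+\UU(id)$.

\begin{proposition}
\label{prop:standard}
Every framed algebra has a standard map, and it is unique up to homotopy. Standard maps are comparison maps. If $f:(A,x)\to(R,y)$ is thin and $\Psi_A$, $\Psi_R$ are standard, then $\Psi_Rf\simeq f\Psi_A$.
\end{proposition}

\begin{proof}
We have $p_0b=0$ and $p_0B=0$. So $\delta p_0=u\,dp_0$, which is a cycle of degree $-1$ in $\UU(id)$. By Proposition \ref{prop:acyclic} it equals $\delta\Phi$ for some $\Phi\in\UU(id)$, and $\Psi=p_0-\Phi$ is standard. Two standard maps differ by a cycle of degree zero in $\UU(id)$, which is a boundary.

Both $\Psi\mu$ and $\Psi\wedge\Psi$ lie in $p_0\wedge p_0+\UU^{(2)}$. For the first map this follows from the shape of $\mu$ and the Leibniz rule. For the second it holds because $dx_{J'}\wedge dx_{J''}=0$ unless $J'$ and $J''$ are disjoint. So the two maps are homotopic. In particular $\Psi_0$ induces a multiplicative map on $HH_*(A)$. It carries $B$ to $d$, since $\Psi_0B+\Psi_1b=d\Psi_0$. Thus $\Psi_0\epsilon$ is an endomorphism of the differential graded algebra $\Omega^*_A$ which is the identity on $A$. It is therefore the identity.

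For the last statement it suffices to see that both maps lie in $fp_0+\UU(f)$. Let $J\neq\emptyset$. In a term of the coefficient of $dy_J$ in $\Psi_Rf$, at least one derivative is applied, and the derivatives applied are $\partial/\partial y_j$ for distinct $j\in J$. By the chain rule each of them contributes at most one $\partial_i$, and then $j\in E_i$. The first derivative applied to an entry always contributes one. So the resulting multi-indices lie in $\MM_f(J)$. A term of $f\Psi_A-fp_0$ has the form $u^l\rho\,f(\tau c)\,f(dx_I)$ with $\tau\in T_\alpha$ and $\alpha\in\MM_{id}(I)$. If $dy_J$ occurs in $f(dx_I)$, then $|J|=|I|$ and $J$ meets $E_i$ for all $i\in I$. So $\alpha\in\MM_f(J)$.
\end{proof}

\begin{proposition}
\label{prop:natural}
If $2$ is a unit in $k$, then the standard maps satisfy $\Psi_Rf\simeq f\Psi_A$ for every algebra homomorphism $f:(A,x)\to(R,y)$ between framed algebras.
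\end{proposition}

\begin{proof}
Call $f$ {\em good} if the conclusion holds. Composites of good maps are good, and so is the inverse of a good isomorphism.

Assume first that each $f(x_i)$ is a polynomial in the $y_j$. A choice of such polynomials gives a homomorphism $k[x]\to k[y]$. Compute them by successive sums and products of two terms, and introduce a variable for each intermediate result. This gives a factorization
\[ k[x]=P_0\to P_1\to\dots\to P_n=k[y] \]
through polynomial algebras, in which every map sends each variable to a polynomial in at most two variables. The algebra $A_l=A\otimes_{P_0}P_l$ is \'etale over $P_l$, so it is framed by the variables of $P_l$. Now $f$ is the composite of the thin maps $A=A_0\to\dots\to A_n\to R$, and hence it is good.

For general $f$, choose a surjection $Q=k[y,z_1,\dots,z_n]\to R$ of $k[y]$-algebras, with kernel $I$. Since $R$ is \'etale over $k[y]$, there are $F_1,\dots,F_n\in I$ with $\partial F_i/\partial z_j\equiv\delta_{ij}$ modulo $I$. Lift the elements $f(x_i)$ to $Q$, which gives a map $k[x]\to Q$, and put
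\[ A'=(A\otimes_{k[x]}Q)\big[\det(\partial F_i/\partial z_j)^{-1}\big]. \]
Both $(y,z)$ and $(y,F)$ are frames of $A'$, and $f$ factors as
\[ (A,x)\to(A',(y,z))\xrightarrow{\ id\ }(A',(y,F))\to(R,y). \]
The last map sends $F_i$ to $0$. So the first map, the last map and the inverse of the middle map are all of the kind already treated.
\end{proof}

To remove the frames we use the following standard fact.

\begin{lemma}
\label{lem:retract}
Every smooth algebra is a retract of an algebra which has a frame.
\end{lemma}

\begin{proof}
Write $A=k[x_1,\dots,x_n]/I$ and $N=I/I^2$. The sequence $0\to N\to\bigoplus A\,dx_i\to\Omega^1_A\to0$ is split exact. Choose a retraction $\rho$ onto $N$. The algebra $R=\Sym_A(N)$ is smooth and retracts onto $A$. Put $y_i=x_i+\rho(dx_i)\in R$. The $dy_i$ give a basis of $\Omega^1_R\otimes_RA=\Omega^1_A\oplus N$. Since $\Omega^1_R$ is finitely generated and projective, Nakayama's lemma shows that they become a basis of $\Omega_R^1$ after inverting some element of $R$ which maps to $1\in A$.
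\end{proof}

\begin{theorem}
\label{thm:decomposition}
Let $k$ be a commutative ring. Every smooth $k$-algebra $A$ has a comparison map $\Psi_A$. Hence there are isomorphisms of graded $k[u]$-algebras
\[ HC^-_*(A)\cong Z^*(A)\oplus\bigoplus_{i\geq1}u^iH^*_{DR}(A),\qquad
HC^{per}_*(A)\cong H^*_{DR}(A)[u,u^{-1}], \]
and isomorphisms
\[ HC_n(A)\cong\Omega^n_A/d\Omega^{n-1}_A\oplus H^{n-2}_{DR}(A)\oplus H^{n-4}_{DR}(A)\oplus\cdots. \]
If $2$ is a unit in $k$, the maps can be chosen so that $\Psi_{A'}f\simeq f\Psi_A$ for every homomorphism $f:A\to A'$ of smooth algebras. All three isomorphisms are then natural.
\end{theorem}

\begin{proof}
For each $A$ choose a framed algebra $R$ with a standard map $\Psi_R$, and homomorphisms $i:A\to R$ and $\pi:R\to A$ with $\pi i=id$. Put $\Psi_A=\pi\Psi_Ri$. Since $\epsilon$ and the products are natural, this is a comparison map. If $2$ is a unit, Proposition \ref{prop:natural} applied to $i'f\pi:R\to R'$ gives
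\[ \Psi_{A'}f=\pi'\Psi_{R'}(i'f\pi)i\simeq\pi'(i'f\pi)\Psi_Ri=f\Psi_A.\qedhere \]
\end{proof}

\begin{corollary}
\label{cor:low}
If $P$ is a polynomial algebra in at most $n+1$ variables, then $h:HC^-_n(P)\to Z^n(P)$ is bijective.
\end{corollary}

\begin{remark}
If $\QQ\subseteq k$, the map of Loday and Quillen is standard for every frame, so we recover their isomorphism. By \cite{ABM}, Theorem \ref{thm:decomposition} does not extend to smooth projective schemes.
\end{remark}

\section{The $\ell$-functor over a commutative ring}

Put ${}_mk=\{\lambda\in k\mid m\lambda=0\}$. For integers $m,n\geq1$ we write $g=\gcd(m,n)$, $m'=m/g$ and $n'=n/g$. For $i,j\geq0$ with $i+j=m$ we write $e=\gcd(i,j)$. The number $\frac em\binom mi$ is an integer, because $\frac im\binom mi$ and $\frac jm\binom mi$ are.

\begin{definition}
\label{def:ell}
For a $k$-algebra $A$, let $\ell(A)$ be the graded commutative $k$-algebra with generators
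\[ \phi_m(\lambda,a)\text{ of degree }0,\qquad q_m(a)\text{ of degree }1,\qquad u\text{ of degree }-2, \]
where $m\geq1$, $\lambda\in{}_mk$ and $a\in A$. We require that $\phi_m(\lambda,a)$ is $k$-linear in $\lambda$, and we impose the following relations for $a,b,c\in A$, $\rho\in k$, $\lambda\in{}_mk$ and $\nu\in{}_nk$:
\begin{align}
&\phi_m(\lambda,1)=\lambda,\qquad q_m(1)=0,\qquad uq_1(a)=0,\label{r1}\\
&\phi_m(\lambda,\rho a^n)=\rho^m\phi_{mn}(\lambda,a),\qquad q_m(\rho a^n)=n\rho^mq_{mn}(a),\label{r2}\\
&\phi_m(\lambda,a+b)=\sum_{i+j=m}\phi_e\big(\tbinom mi\lambda,\,a^{i/e}b^{j/e}\big),\label{r3}\\
&q_m(a+b)=\sum_{i+j=m}\tfrac em\tbinom mi\,q_e(a^{i/e}b^{j/e}),\label{r4}\\
&\phi_m(\lambda,a)\phi_n(\nu,b)=\phi_g(\lambda\nu,a^{m'}b^{n'})-\tbinom g2m'n'\lambda\nu\,u\,q_m(a)q_n(b),\label{r5}\\
&\phi_m(\lambda,ab)q_n(b)=\phi_m(\lambda,a)q_{m+n}(b),\qquad q_m(ab)q_n(b)=q_m(a)q_{m+n}(b),\label{r6}\\
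&n'\phi_m(\lambda,a)q_n(b)=\lambda q_g(a^{m'}b^{n'})-\phi_n(m'\lambda,b)q_m(a),\label{r7}\\
&m'q_m(a)q_n(bc)=q_g(a^{m'}c^{n'})q_n(b)+q_g(a^{m'}b^{n'})q_n(c),\label{r8}\\
&m'\phi_m(\lambda,a)q_n(bc)=\phi_g(m'\lambda,a^{m'}c^{n'})q_n(b)+\phi_g(m'\lambda,a^{m'}b^{n'})q_n(c).\label{r9}
\end{align}
\end{definition}

By the binomial theorem and the Leibniz rule there is a natural algebra homomorphism
\[ r:\ell(A)\to Z^*(A);\qquad\phi_m(\lambda,a)\mapsto\lambda a^m,\quad q_m(a)\mapsto a^{m-1}da,\quad u\mapsto0. \]

A {\em word} is a product $\theta\,q_{n_1}(b_1)\cdots q_{n_t}(b_t)$ with $t\geq0$, where $\theta$ is a generator $\phi_m(\lambda,a)$ or $q_m(a)$. We call $\theta$ the {\em head} and the other factors the {\em tail}. Let $S(A)\subseteq\ell(A)$ be the $k$-submodule spanned by $1$ and the words. It is a subfunctor, and (\ref{r5}) shows that
\begin{equation}
\label{eq:span}
\ell(A)=\sum_{i\geq0}u^iS(A).
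\end{equation}
The normal form in the next proof is similar to the basic Witt differentials of \cite{LZ}.

\begin{proposition}
\label{prop:poly}
For a polynomial algebra $P=k[x]$, the map $r:S(P)\to Z^*(P)$ is bijective.
\end{proposition}

\begin{proof}
By (\ref{r2}), (\ref{r3}) and (\ref{r4}), each generator $\phi_m(\lambda,a)$ or $q_m(a)$ is a linear combination of generators of the same kind whose arguments are monomials $x^w$. This follows by induction on $m$, and for fixed $m$ on the number of terms of $a$. Give a generator with subscript $m$ and argument $x^w$ the multidegree $mw$. Then $S(P)=\sum_vS_v$, where $S_v$ for $v\neq0$ is spanned by the words of multidegree $v$ in such generators, and $S_0=k\cdot1$ by (\ref{r1}). The map $r$ sends $S_v$ to the closed forms $Z_v$ of multidegree $v$.

It suffices to show that $r:S_v\to Z_v$ is bijective after tensoring with $\ZZ_{(p)}$, for every $v\neq0$ and every prime $p$. We work with these localized modules from now on. Let $v_0$ be the greatest common divisor of the entries of $v$, and fix an index $j$ such that $v_j/v_0$ is prime to $p$.

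Call a factor of a word {\em minimal} if its subscript has the least $p$-adic valuation among the subscripts in the word. Call a word {\em reduced} if it has the form $\theta\prod_{i\in I}q_{v_i}(x_i)$, where the argument $x^w$ of $\theta$ involves no $x_i$ with $i\in I$, and the entries of $w$ have greatest common divisor $1$. Call it {\em normal} if in addition $j\notin I$. We use two rewriting steps.

(a) {\em Every word is a combination of words with minimal head.} Suppose that a tail factor $q_n(b)$ is minimal. If the head is $q_m(a)$, interchange the two factors. If the head is $\phi_m(\lambda,a)$, apply (\ref{r7}), in which $n'$ is prime to $p$. In both cases the new heads are minimal, and a variable which occurred only in $b$ now occurs only in the head.

(b) {\em A word with minimal head is a combination of reduced words. They can be taken normal if $x_j$ occurs only in the head.} For a tail factor $q_n(bc)$, the integer $m'$ is prime to $p$. So (\ref{r8}) or (\ref{r9}) replaces the argument $bc$ by $b$ or $c$, and the head stays minimal. We may thus assume that all arguments in the tail are variables. We may assume that they are distinct, since (\ref{r6}) and (\ref{r1}) give $q_m(b)q_n(b)=0$. Next we use (\ref{r6}) to remove these variables from the head. If the argument $x^w$ of the head is now different from $1$, then (\ref{r2}) removes the common divisor of the entries of $w$. If it is $1$, then by (\ref{r1}) the word is a scalar multiple of its tail, which is a reduced word. No step brings a new variable into the tail, which proves the second claim.

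By (a) and (b), the reduced words span $S_v$. In a reduced word all subscripts are multiples of $v_0$. So if $j\in I$, the factor $q_{v_j}(x_j)$ is minimal. Apply the operation in (a) to this factor, and then (b). This shows that the normal words span $S_v$.

For a subset $I$ of $\{i\mid v_i\neq0,\ i\neq j\}$ put
\[ \omega_I=x^v\bigwedge_{i\in I}\dlog x_i,\qquad\eta=\sum_i\frac{v_i}{v_0}\dlog x_i. \]
Since $v_j/v_0$ is a unit, the $\omega_I$ and $\eta\wedge\omega_I$ form a basis of the forms of multidegree $v$. We have $d\omega_I=v_0\,\eta\wedge\omega_I$ and $d(\eta\wedge\omega_I)=0$. Hence
\[ Z_v=\bigoplus_I\big({}_{v_0}k_{(p)}\,\omega_I\ \oplus\ k_{(p)}\,\eta\wedge\omega_I\big). \]
In a normal word, $I$ determines both $m=\gcd(v_i\mid i\notin I)$ and $w$. Since $m/v_0$ is prime to $p$, we have ${}_mk_{(p)}={}_{v_0}k_{(p)}$. The normal words with heads $\phi_m(\lambda,x^w)$ and $q_m(x^w)$ map to $\lambda\omega_I$ and $\frac{v_0}m\eta\wedge\omega_I$. As $\phi_m$ is linear in $\lambda$, it follows that $r$ is bijective.
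\end{proof}

We say that $k$ has {\em positive characteristic} if $Nk=0$ for some integer $N\geq1$.

\begin{proposition}
\label{prop:smooth}
If $k$ has positive characteristic and $A$ is smooth, then $r:S(A)\to Z^*(A)$ is bijective.
\end{proposition}

\begin{proof}
The algebra $A$ comes from a smooth algebra over a finitely generated subring of $k$. Both sides commute with filtered colimits in the pair $(k,A)$, so we may assume that $k$ is noetherian. Let $Nk=0$. Choose a surjection $\pi:P\to A$ from a polynomial algebra, with kernel $I=(f_1,\dots,f_n)$. Proposition \ref{prop:poly} gives a surjection
\[ \chi:Z^*(P)\cong S(P)\to S(A) \]
with $r\chi=\pi$. We must show that $\pi:Z^*(P)\to Z^*(A)$ is onto, and that $\chi$ vanishes on its kernel.

The ring $Z^0(P)$ contains all $N$th powers. So it is noetherian, $\Omega^*_P$ is a finite module over it, and $d$ is linear over it. Let $\mathfrak a$ be its ideal generated by $f_1^N,\dots,f_n^N$. Then $\chi(\mathfrak aZ^*(P))=0$. Indeed, for closed $\omega$, the forms $f_i^N\omega$ and $0$ are the images of $t^N\omega\in Z^*(P[t])$ under $t\mapsto f_i$ and $t\mapsto0$, and these two maps $P[t]\to P$ have the same composite with $\pi$.

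Every power of $\mathfrak aP$ contains a power of $I$. By the Artin-Rees lemma there is therefore an $l$ with
\[ I^l\Omega^*_P\cap Z^*(P)\subseteq\mathfrak aZ^*(P),\qquad I^l\Omega^*_P\cap d\Omega^*_P\subseteq d(\mathfrak a\Omega^*_P). \]
Since $A$ is smooth, $P/I^{l+1}\to A$ has a section. Lifting it, we get an endomorphism $\sigma$ of $P$ with $\pi\sigma=\pi$ and $\sigma(I)\subseteq I^{l+1}$. Then $\chi\sigma=\chi$. The kernel of $\Omega_P^*\to\Omega_A^*$ is generated by $I$ and $dI$, so $\sigma$ maps it into $I^l\Omega^*_P$.

If $\omega\in Z^*(P)$ and $\pi\omega=0$, then $\sigma\omega\in\mathfrak aZ^*(P)$, and so $\chi\omega=\chi\sigma\omega=0$. If $\omega\in\Omega^*_P$ and $\pi\omega$ is closed, then $d\sigma\omega=d\eta$ for some $\eta\in\mathfrak a\Omega^*_P$, and $\sigma\omega-\eta$ is a closed lift of $\pi\omega$.
\end{proof}

\section{The approximation theorem}

By Corollary \ref{cor:low}, the closed forms $\lambda t^m$ and $t^{m-1}dt$ have unique lifts to $HC^-_*(k[t])$. For an element $a$ of any $k$-algebra $A$, let $\ophi_m(\lambda,a)$ and $\oq_m(a)$ be the images of these lifts under $t\mapsto a$.

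\begin{lemma}
\label{lem:two}
Let $\Psi$ be a standard map for $k[x,y]$. For $f\in k[x,y]$ and $\lambda\in{}_mk$ one has
\[ \Psi_*\ophi_m(\lambda,f)=\lambda f^m+u\Big[\tbinom m2\lambda f^{m-2}\,\partial_xf\,\partial_yf\,dx\,dy\Big]. \]
\end{lemma}

\begin{proof}
Define $\Psi$ by
\[ a_0\mapsto a_0,\qquad(a_0,a_1)\mapsto a_0da_1,\qquad(a_0,a_1,a_2)\mapsto a_0\,\partial_xa_1\,\partial_ya_2\,dx\,dy \]
and by zero on longer tensors. The Leibniz rule gives $\Psi b=0$. Since $Ba_0=(1,a_0)$ and $B(a_0,a_1)=(1,a_0,a_1)-(1,a_1,a_0)$, we also have $\Psi B=d\Psi$. So this map is standard, and we may compute with it.

The lift of $\lambda t^m$ is represented by a cycle $\lambda t^m+uc+\cdots$, where $c=\sum(a_0,a_1,a_2)\in C_2(k[t])$ satisfies $bc=-\lambda(1,t^m)$. Put $E(a_0,a_1)=a_0a_1^{[2]}$, where $(t^n)^{[2]}=\binom n2t^{n-2}$. Then $Eb(a_0,a_1,a_2)=-a_0a_1'a_2'$. Hence
\[ \sum a_0a_1'a_2'=-E(bc)=\tbinom m2\lambda t^{m-2}, \]
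and the result follows by the chain rule.
\end{proof}

\begin{theorem}
\label{thm:approx}
For every commutative ring $k$ and every $k$-algebra $A$ there is a natural homomorphism of $k[u]$-algebras
\[ \psi:\ell(A)\to HC^-_*(A);\qquad\phi_m(\lambda,a)\mapsto\ophi_m(\lambda,a),\quad q_m(a)\mapsto\oq_m(a). \]
It is an isomorphism for polynomial algebras. It is an isomorphism for all smooth algebras if and only if $k$ has positive characteristic. In that case there is also a $k[u]$-linear decomposition $HC^-_*(A)\cong\DD_*(A)$ which is natural in the smooth algebra $A$.
\end{theorem}

\begin{proof}
We first check the relations. By naturality we may take $a$, $b$, $c$ to be the variables of a polynomial algebra. All relations hold after applying $h$, since $r$ is well-defined.

We have $u\oq_1(a)=0$, since $u(1,a)=(b+uB)a$. The other relations in (\ref{r1}) and (\ref{r2}) involve at most one variable and have degree $\geq0$. The relations (\ref{r4}), (\ref{r6}) and (\ref{r7}) involve two variables and have degree $\geq1$. The relation (\ref{r8}) involves three variables and has degree $2$. So all of these hold by Corollary \ref{cor:low}. Three relations remain.

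(\ref{r3}): Take $a=x$, $b=y$ and apply Lemma \ref{lem:two}. Let $i,j\geq1$ with $i+j=m$, and put $i'=i/e$ and $j'=j/e$. The coefficient of $u\lambda x^{i-1}y^{j-1}dx\,dy$ in the difference of the two sides is
\[ \binom m2\binom{m-2}{i-1}-\binom e2i'j'\binom mi=\frac{ij-e(e-1)i'j'}2\binom mi=\frac e2\,i'j'\binom mi. \]
The integer $i'j'\binom mi$ is even, because $i'+j'=m/e$ divides $\binom mi$. So the coefficient is a multiple of $e$. Since $ex^{i-1}y^{j-1}dx\,dy$ is exact, the relation holds.

(\ref{r5}): By Lemma \ref{lem:two} and the multiplicativity of $\Psi_*$, the three classes
\[ \ophi_m(\lambda,x)\ophi_n(\nu,y),\qquad\ophi_g(\lambda\nu,x^{m'}y^{n'}),\qquad\oq_m(x)\oq_n(y) \]
are mapped to $\lambda\nu x^my^n$, to $\lambda\nu x^my^n+u\binom g2m'n'\lambda\nu[\omega]$ and to $\omega$, where $\omega=x^{m-1}y^{n-1}dx\,dy$. The relation follows.

(\ref{r9}): Work first over the ring $\ZZ/g$. There (\ref{r7}) gives
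\[ \oq_n(bc)=\ophi_n(1,c)\oq_n(b)+\ophi_n(1,b)\oq_n(c). \]
Multiply by $\ophi_m(1,a)$ and use (\ref{r5}). The two terms containing $u$ cancel, as $\oq_n(b)$ and $\oq_n(c)$ anticommute. So
\[ \ophi_m(1,a)\oq_n(bc)=\ophi_g(1,a^{m'}c^{n'})\oq_n(b)+\ophi_g(1,a^{m'}b^{n'})\oq_n(c). \]
The additive map $\ZZ/g\to k$ with $1\mapsto m'\lambda$ induces a chain map from $C^-((\ZZ/g)[a,b,c])$ to $C^-(k[a,b,c])$. It commutes with multiplication by the classes $\oq_n$ above, which are defined over $\ZZ$. By the uniqueness of lifts in one variable, it sends each class $\ophi_l(1,f)$ above to $\ophi_l(m'\lambda,f)$. This gives (\ref{r9}).

Thus $\psi$ is well-defined, and $h\psi=r$ when $A$ is smooth. Now let $A$ be a polynomial algebra, or a smooth algebra over a ring of positive characteristic. By Propositions \ref{prop:poly} and \ref{prop:smooth}, the map $r:S(A)\to Z^*(A)$ has a natural inverse $s$. It sends $da_1\cdots da_n$ to $q_1(a_1)\cdots q_1(a_n)$, so $us(\omega)=0$ for exact $\omega$. We get a natural $k[u]$-linear map
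\[ \hat s:\DD_*(A)\to\ell(A);\qquad u^i[\omega]\mapsto u^is(\omega), \]
which is onto by (\ref{eq:span}). For a comparison map $\Psi$, the $k[u]$-linear endomorphism $\Psi_*\psi\hat s$ of $\DD_*(A)$ is the identity modulo $u$. The filtration by powers of $u$ is finite in each degree, so this endomorphism is bijective. Hence $\hat s$ and $\psi$ are bijective, and $(\psi\hat s)^{-1}$ is a natural decomposition.

Finally, let $A=k[x,x^{-1}]$. A $1$-form in the image of $r$ has a positive multiple which is exact, so its coefficient of $dx/x$ is a torsion element of $k$. But $dx/x$ lies in the image of $h$ by Theorem \ref{thm:decomposition}. So if $\psi$ is onto, then $k$ has positive characteristic.
\end{proof}

\section{An obstruction at the prime $2$}

Let $V$ be the quotient of $k$ by the ideal of elements killed by a power of $2$. Multiplication by $2$ is injective on $V$. In this section we assume that $2$ is not a unit in $V$, and we show that $h$ then has no natural additive section.

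We begin by constructing a double cover over $\ZZ$. Put
\[ G=\ZZ[z_0,z_1,w_0,w_1]/(z_0w_0+z_1w_1-1),\qquad
\tR=G[t,\bar t,\alpha_1,\alpha_2,\beta_1,\beta_2][N_1^{-1},N_2^{-1}], \]
where
\[ x_i=\alpha_i+\beta_it,\qquad\bar x_i=\alpha_i+\beta_i\bar t,\qquad N_i=x_i\bar x_i. \]
The bar denotes the involution which interchanges $t$ and $\bar t$. Its ring of invariants is
\[ \tA=G[e_1,e_2,\alpha_1,\alpha_2,\beta_1,\beta_2][N_1^{-1},N_2^{-1}],\qquad e_1=t+\bar t,\quad e_2=t\bar t. \]
Give $z_i$, $t$, $\bar t$ weight $1$, give $w_i$, $\beta_i$ weight $-1$, and give $\alpha_i$ weight $0$. Let $G_0$, $A$ and $R$ be the parts of weight zero of $G$, $\tA$ and $\tR$. Because $z_0w_0+z_1w_1=1$, the spectrum of each of the three graded rings is a $\mathbb G_m$-torsor over that of its part of weight zero. So $G_0$, $A$ and $R$ are smooth over $\ZZ$. The scheme $\Spec G_0$ is Jouanolou's affine line bundle over $\mathbb P^1$. We have $R=A\oplus Lt$, where $L$ is the invertible module of elements of weight $-1$ in $\tA$.

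We indicate base change from $\ZZ$ by a subscript. Let $\iota$ be contraction with the Euler derivation of the weight grading. It kills the forms which come from $R$. Put
\[ \omega=\dlog x_1\wedge\dlog x_2,\qquad\xi=\omega+\bar\omega. \]

The map $\Omega^*_\tA\to\Omega^*_\tR$ is injective after any base change, because the cover is finite \'etale of degree $2$ after inverting the non-zero-divisor $e_1^2-4e_2$. Its image contains $\eta+\bar\eta$ for every form $\eta$. Indeed, $\Omega^*_\tR$ is generated over $\Omega^*_\tA$ by $1$, $t$, $dt$ and $\bar t\,dt$, for which the sums are $2$, $e_1$, $de_1$ and $de_2$. In particular $\xi\in\Omega^2_\tA$.

Let $\kappa$ be an algebraically closed field of characteristic $2$. The Cartier operator $\Car$ is a natural map from closed forms to forms on smooth $\kappa$-algebras (\cite{Katz} Theorem 7.2). Write a Laurent polynomial or power series form as $\sum_vy^v\eta_v$, where $\eta_v$ is a constant combination of products of the $\dlog y_i$. It is closed if and only if $(\sum v_i\dlog y_i)\wedge\eta_v=0$ for all $v$, and then
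\begin{equation}
\label{eq:cartier}
\Car\Big(\sum_vy^v\eta_v\Big)=\sum_vy^v\eta_{2v}^{1/2},
\end{equation}
where the square root is applied to the coefficients. A form $\gamma$ is {\em indefinitely closed} if $\gamma,\Car\gamma,\Car^2\gamma,\dots$ are all closed (see \cite{Illusie} Chapter 0).

\begin{lemma}
\label{lem:closed}
Let $f\in\tA$ with $f\notin2\tA$. There is a homomorphism from $V$ to an algebraically closed field $\kappa$ of characteristic $2$, such that every closed form on $\tA_V[f^{-1}]$ becomes indefinitely closed on $\tA_\kappa[f^{-1}]$.
\end{lemma}

\begin{proof}
Since $\tA_\kappa$ is a domain, we may replace $f$ by $z_0f$. Then $\Spec\tA[f^{-1}]$ is open in an affine space. The ring $V'=\tA_V[f^{-1}]$ has no $2$-torsion and $V'/2\neq0$. Choose a homomorphism $V'\to\kappa$.

Expand a closed form as a Taylor series $\sum y^v\eta_v$ at the tautological $V'$-point. For all $v$ and $n$ we have $(\sum 2^nv_i\dlog y_i)\wedge\eta_{2^nv}=0$, and we can cancel $2^n$ in $V'$. By (\ref{eq:cartier}), the image of the series over $\kappa$ is indefinitely closed. Taylor expansion is injective on the forms of the smooth domain $\tA_\kappa[f^{-1}]$, and it commutes with $d$ and $\Car$.
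\end{proof}

\begin{lemma}
\label{lem:noform}
There is no indefinitely closed $3$-form $\gamma$ on $\tA_\kappa$ with $\iota\gamma=\xi$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is such a form. In characteristic $2$ we have $x_i+\bar x_i=\beta_ie_1$, so
\[ \tR_\kappa[z_0^{-1},e_1^{-1}]=\kappa[t,z_1,w_1][z_0^{\pm1},e_1^{\pm1},x_1^{\pm1},\bar x_1^{\pm1},x_2^{\pm1},\bar x_2^{\pm1}]. \]
Write $\gamma$ as a finite sum $\sum y^v\eta_v$ in these nine coordinates. They are homogeneous, so $\iota$ preserves $v$, and $\iota\eta_0=\xi$. By (\ref{eq:cartier}) we have $\Car^n\gamma=\eta_0^{1/2^n}$ for large $n$. This is again a form on $\tA_\kappa$, and its contraction is $\xi$, since $\iota$ and $\xi$ are defined over $\FF_2$. So we may assume that $\gamma$ is a constant combination of products of the logarithmic differentials of the six invertible coordinates.

The form $\dlog z_0$ has a pole on $\Spec G_\kappa$, and the other five invertible coordinates do not involve $G$. So $\dlog z_0$ does not occur in $\gamma$. Since $e_1$ has weight $1$ and the $x_i$, $\bar x_i$ have weight $0$, the equation $\iota\gamma=\xi$ gives
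\[ \gamma=\dlog e_1\wedge\xi+\gamma', \]
where $\gamma'$ is a combination of the four threefold products of $\dlog x_1$, $\dlog\bar x_1$, $\dlog x_2$, $\dlog\bar x_2$. The involution fixes $\gamma'$ and permutes these products freely. The two orbit sums are $\dlog N_1\wedge\xi$ and $\dlog N_2\wedge\xi$, which are forms on $\tA_\kappa$. Hence $de_1\wedge\xi$ is divisible by $e_1$ in $\Omega^3_{\tA_\kappa}$.

Now put $\alpha_1=\beta_2=0$ and $\beta_1=1$. Then $de_1\wedge\xi$ restricts to $de_1\wedge\dlog e_2\wedge\dlog\alpha_2$, which is not divisible by $e_1$. This is a contradiction.
\end{proof}

We will use the Chern character $\ch:K_*\to HC^-_*$ for commutative rings. It is a natural ring homomorphism (\cite{HJ}, \cite{McCarthy}). Up to sign, $h\ch$ sends a symbol $\{a,a'\}$ to $\dlog a\wedge\dlog a'$. On $K_0$, the map $h\ch$ is the rank, and over $\QQ$ the components of $\ch$ are those of the classical Chern character up to sign (\cite{Loday} Sections 8.3 and 8.4).

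\begin{lemma}
\label{lem:c1}
We have $\ch([L]-1)=uy$ for a class $y\in HC^-_2(A)$ such that $h(y)=d\theta$ in $\Omega^2_\tA$, where $\theta\in\Omega^1_G$ and $\iota\theta=\pm1$.
\end{lemma}

\begin{proof}
The module $L$ comes from the invertible $G_0$-module $L_0$ of elements of weight $-1$ in $G$. By (\ref{eq:les}) we can write $\ch([L_0]-1)=uy$. Since $L_0$ becomes free over $G$, the same sequence shows that $h(y)=d\theta$ with $\theta\in\Omega^1_G$, which we may take of weight zero. Then $d\iota\theta=-\iota d\theta=0$, so $\iota\theta$ is an integer $n$.

The connection form $\theta_0=w_0dz_0+w_1dz_1$ has $\iota\theta_0=1$. So $\theta-n\theta_0$ is a form on $G_0$, and $[h(y)]=n[d\theta_0]$ in $H^2_{DR}(G_0)$. Rationally, both $[h(y)]$ and $[d\theta_0]$ are $\pm c_1(L_0)$, which is non-zero since it comes from a generator of $H^2_{DR}(\mathbb P^1_\QQ)$. Hence $n=\pm1$.
\end{proof}

\begin{proposition}
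\label{prop:nogo}
If $2$ is not a unit in $V$, then $h:HC^-_2\to Z^2$ has no natural additive section on the category of smooth $k$-algebras.
\end{proposition}

\begin{proof}
Suppose that $s$ is such a section. Let $Q$ be a smooth $\ZZ$-algebra and $\zeta\in K_2(Q)$. In $HC^-_2(Q_k)$ we can write $\ch\zeta-s(h\ch\zeta)=uy$. Put
\[ \Delta(\zeta)=[h(y)]\in H^4_{DR}(Q_k). \]
By (\ref{eq:les}), $\Delta$ is well-defined, additive and natural. It vanishes on symbols, because they come from a Laurent polynomial ring in two variables, which has no $4$-forms.

Let $\pi:A\to R$ be the inclusion. Write $\pi^*:K_2(A)\to K_2(R)$ for the induced map and $\pi_*$ for the transfer. Put $\zeta=\{x_1,x_2\}\in K_2(R)$, and let $\Theta\in Z^4(A_k)$ represent $\Delta(\pi_*\zeta)$. We compute $\Theta$ in two ways.

First we localize $A$ at the prime ideal $2A$, and use the argument of Bass and Tate \cite{BT} for quadratic extensions. The elements
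\[ c_1=\frac{\beta_2}{\alpha_1\beta_2-\alpha_2\beta_1},\qquad c_2=\frac{-\beta_1}{\alpha_1\beta_2-\alpha_2\beta_1} \]
are units of this local ring, and $c_1x_1+c_2x_2=1$. So $\{c_1x_1,c_2x_2\}=0$, and the projection formula gives
\[ \pi_*\zeta=-\{c_1,N_2\}-\{N_1,c_2\}-2\{c_1,c_2\}. \]
Since $K_2$ commutes with filtered colimits, this holds over $A[f^{-1}]$ for some $f\notin2A$. Hence
\begin{equation}
\label{eq:local}
\Theta=d\eta'\quad\text{for a form $\eta'$ on }A_k[f^{-1}].
\end{equation}

Next we pass to $R$. The map $\pi^*\pi_*$ is induced by the bimodule $R\otimes_AR$. The kernel of its multiplication map is generated by $L(t\otimes1-1\otimes t)$, and
\[ (t\otimes1-1\otimes\bar t)(t\otimes1-1\otimes t)=0. \]
So the kernel is $L\otimes_AR$, with one of the two actions twisted by the involution. The additivity theorem (\cite{Quillen} Section 3) gives
\[ \pi^*\pi_*\zeta=\zeta+[L]\bar\zeta=\zeta+\bar\zeta+([L]-1)\bar\zeta. \]
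The first two terms are symbols. By Lemma \ref{lem:c1} and the multiplicativity of $\ch$, the map $\Delta$ sends the last term to $\pm[d\theta\wedge\bar\omega]$. After changing the sign of $\theta$ if necessary, we get $\Theta=d\theta\wedge\bar\omega+d\eta$ for a form $\eta$ on $R_k$.

Map this equation to $\tR_V$ and add its conjugate. The result is
\[ 2\Theta=d\gamma,\qquad\gamma=\theta\wedge\xi+\eta+\bar\eta\in\Omega^3_{\tA_V}. \]
We have $\iota\gamma=\pm\xi$, because $\iota$ kills $\xi$, $\eta$ and $\bar\eta$. By (\ref{eq:local}), the form $\gamma-2\eta'$ is closed on $\tA_V[f^{-1}]$. By Lemma \ref{lem:closed}, the image of $\gamma$ is indefinitely closed on $\tA_\kappa[f^{-1}]$, and hence on the domain $\tA_\kappa$. This contradicts Lemma \ref{lem:noform}.
\end{proof}

\section{Naturality and the zeroth derived functor}

\begin{theorem}
\label{thm:natural}
Let $k$ be a commutative ring. Consider decompositions $HC^-_*(A)\cong\DD_*(A)$ for smooth $k$-algebras $A$.
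\begin{enumerate}
\item There is a natural decomposition if and only if $k=k_1\times k_2$, where $2$ is a unit in $k_1$ and nilpotent in $k_2$. (Either factor may be zero.) It can then be chosen $k[u]$-linear.
\item There is a natural multiplicative decomposition if and only if $2$ is a unit in $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k=k_1\times k_2$, then every $k$-algebra and all the complexes split as products. Apply Theorem \ref{thm:decomposition} over $k_1$ and Theorem \ref{thm:approx} over $k_2$. Conversely, a natural decomposition gives a natural additive section $s$ of $h$. By Proposition \ref{prop:nogo}, $2$ is then a unit in $V$. So $2^n(1-2\rho)=0$ for some $n$ and some $\rho\in k$, and the Chinese remainder theorem gives $k=k/(1-2\rho)\times k/2^n$. This proves the first statement.

If $2$ is a unit, Theorem \ref{thm:decomposition} gives a natural multiplicative decomposition. Conversely, suppose that one exists and that $k_2\neq0$. A smooth $k_2$-algebra is smooth over $k$, and has the same homology over both rings. So we may assume that $k=k_2$, of characteristic $m=2^n\geq2$. By naturality and Corollary \ref{cor:low}, the section satisfies $s(a^m)=\ophi_m(1,a)$. In $k[x,y]$, Lemma \ref{lem:two} gives
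\[ \Psi_*\big(s(x^my^m)-s(x^m)s(y^m)\big)=u\Big[\tbinom m2x^{m-1}y^{m-1}dx\,dy\Big]. \]
This is non-zero, since $\binom m2\neq0$ in $k$ and $d$ vanishes in multidegree $(m,m)$. So $s$ is not multiplicative, which is a contradiction.
\end{proof}

For a functor $F$ on $k$-algebras, put $L_0F(A)=\colim_{P\to A}F(P)$, where $P$ runs through the polynomial algebras over $A$. When $k$ is noetherian and $A$ is finitely generated, this is the zeroth non-abelian derived functor used in \cite{BO}.

\begin{corollary}
\label{cor:L0}
For every commutative ring $k$ and every $k$-algebra $A$ there are natural algebra isomorphisms
\[ \ell(A)\cong L_0(HC^-_*)(A),\qquad\ell(A)[u^{-1}]\cong L_0(HC_*^{per})(A). \]
\end{corollary}

\begin{proof}
The index category has finite coproducts, so it is sifted, and $\colim P=A$. The generators and relations of $\ell(A)$ are indexed by finite tuples of elements of $A$, so $\ell$ commutes with sifted colimits. Now apply Theorem \ref{thm:approx} to each $P$, and use that $HC^{per}_*(P)=HC^-_*(P)[u^{-1}]$.
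\end{proof}

\begin{remark}
For $k=\FF_2$, the functor of \cite{BO} also commutes with sifted colimits and agrees with $HC^-_*$ on polynomial algebras. It is therefore isomorphic to ours. Its generators $\delta(a)$, $q(a)$ and $\phi(a)$ are $q_1(a)$, $q_2(a)$ and $\phi_2(1,a)$, and its relation $\phi(ab)=\phi(a)\phi(b)+uq(a)q(b)$ is (\ref{r5}) for $m=n=2$. So the approximation theorem of \cite{BO} holds without an augmentation.

In general the last term of (\ref{r5}) is killed by $2$. If $k$ has no $2$-torsion, then $S(A)$ is therefore a subalgebra, and the decomposition in the proof of Theorem \ref{thm:approx} is natural and multiplicative on polynomial algebras. For $k=\ZZ$, Proposition \ref{prop:nogo} shows that it has no natural extension to all smooth algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Antieau} B. Antieau, {\em Periodic cyclic homology and derived de Rham cohomology}, Ann. K-Theory 4 (2019), 505--519.

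\bibitem{ABM} B. Antieau, B. Bhatt, A. Mathew, {\em Counterexamples to Hochschild-Kostant-Rosenberg in characteristic $p$}, arXiv:1909.11437.

\bibitem{BT} H. Bass, J. Tate, {\em The Milnor ring of a global field}, Lecture Notes in Math. 342, Springer (1973), 349--446.

\bibitem{BMS} B. Bhatt, M. Morrow, P. Scholze, {\em Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019), 199--310.

\bibitem{BO} M. B\"okstedt, I. Ottosen, {\em A Hochschild-Kostant-Rosenberg theorem for cyclic homology}, arXiv:1601.07412.

\bibitem{Cortinas} G. Corti\~nas, {\em On the cyclic homology of commutative algebras over arbitrary ground rings}, arXiv:math/0001145.

\bibitem{Hesselholt} L. Hesselholt, {\em On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. 177 (1996), 1--53.

\bibitem{HKR} G. Hochschild, B. Kostant, A. Rosenberg, {\em Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. 102 (1962), 383--408.

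\bibitem{HJ} C. E. Hood, J. D. S. Jones, {\em Some algebraic properties of cyclic homology groups}, K-Theory 1 (1987), 361--384.

\bibitem{Illusie} L. Illusie, {\em Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 501--661.

\bibitem{Kaledin} D. Kaledin, {\em Cartier isomorphism for unital associative algebras}, arXiv:1509.08049.

\bibitem{Katz} N. Katz, {\em Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{LZ} A. Langer, T. Zink, {\em De Rham-Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu 3 (2004), 231--314.

\bibitem{Loday} J.-L. Loday, {\em Cyclic homology}, Grundlehren Math. Wiss. 301, second edition, Springer (1998).

\bibitem{LQ} J.-L. Loday, D. Quillen, {\em Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. 59 (1984), 565--591.

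\bibitem{Mao} Z. Mao, {\em Equivariant aspects of de-completing cyclic homology}, arXiv:2410.05994.

\bibitem{Matsumoto} K. Matsumoto, {\em Degeneration theorems of Connes and Feigin-Tsygan type in mixed characteristic, with $q$-analogues}, arXiv:2605.14286.

\bibitem{McCarthy} R. McCarthy, {\em The cyclic homology of an exact category}, J. Pure Appl. Algebra 93 (1994), 251--296.

\bibitem{MRT} T. Moulinos, M. Robalo, B. To\"en, {\em A universal Hochschild-Kostant-Rosenberg theorem}, Geom. Topol. 26 (2022), 777--874.

\bibitem{Quillen} D. Quillen, {\em Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer (1973), 85--147.

\bibitem{Raksit} A. Raksit, {\em Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\end{thebibliography}

\end{document}
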